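\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{The alternating sign matrix polytope by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Striker and of Behrend and Knight which describes the convex hull of the $n\times n$ alternating sign matrices by inequalities. Given a matrix satisfying the inequalities, we add the same number $t$ to all of its corner sums and round down. The result is the array of corner sums of an alternating sign matrix, and the average of these alternating sign matrices over $0\le t<1$ is the given matrix. The proof needs no circuits, no induction, and no polyhedral theory. We also use corner sums to recover the integer Carath\'eodory property of the polytope and the formula for the dimensions of its faces.
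\end{abstract}

\section{Introduction and background}
\label{sec:back}

By a theorem of Birkhoff~\cite{BIRKHOFF} and von Neumann~\cite{VONNEUMANN}, a nonnegative square matrix whose rows and columns sum to 1 is a convex combination of permutation matrices. This paper concerns the corresponding theorem for the following larger class of matrices.

\begin{definition}
\label{def:asm}
A square matrix is an \emph{alternating sign matrix} (ASM) if in every row and every column
\begin{itemize}
\item each entry is $0$, $1$, or $-1$,
\item the sum of the entries is $1$, and
\item consecutive nonzero entries have opposite signs.
\end{itemize}
\end{definition}

These matrices are best known for their enumeration, which was conjectured by Mills, Robbins, and Rumsey~\cite{MRR} and established by Zeilberger~\cite{ZEILBERGER} and by Kuperberg~\cite{KUPERBERG}. Their convex hull was introduced independently by Striker~\cite{STRIKER} and by Behrend and Knight~\cite{BK}.

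\begin{definition}
The \emph{alternating sign matrix polytope} $ASM_n\subseteq\mathbb{R}^{n^2}$ is the set of convex combinations of $n\times n$ ASMs.
\end{definition}

We give new proofs, by way of corner sums, of the following known facts.
\begin{itemize}
\item A matrix lies in $ASM_n$ exactly when its rows and columns sum to 1 and their partial sums lie in $[0,1]$ \cite{BK,STRIKER}.
\item Each integer matrix in the $r$th dilate of $ASM_n$ is a sum of $r$ ASMs, which can be chosen so that the distinct summands are affinely independent~\cite{BFMT}.
\item The dimension of a face is the number of doubly directed regions in its elementary flow grid~\cite{STRIKER}.
\end{itemize}
The first is the main theorem. Its proof, in Section~\ref{sec:ineq}, uses only the definitions above. The second is proved in Section~\ref{sec:properties} and the third in Section~\ref{sec:faces}, where we also include the usual short arguments for the vertices and the face lattice. For general facts about polytopes, which are needed only in these last two sections, see~\cite{ZIEGLER}.

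\section{The inequality description of the ASM polytope}
\label{sec:ineq}

Several proofs of the inequality description are known. Striker~\cite{STRIKER}, adapting von Neumann's method, finds a circuit of nonintegral partial sums, perturbs the matrix along it in both directions, and repeats the process on the two resulting matrices. Behrend and Knight~\cite{BK} begin with the inequalities and determine the vertices of the polytope which they define. Brualdi and Dahl~\cite{BD} gave a further proof. Borsik, Frank, Madarasi, and Tak\'acs~\cite{BFMT} observed that the constraints come from two laminar families; see also~\cite{MADARASI}. That argument is brief, but it rests on Edmonds' theorem that such a system is totally unimodular and on the integrality theorem for totally unimodular systems. In the proof below we simply write down the convex combination.

Both of our ingredients are old. Corner sums of ASMs go back to Robbins and Rumsey~\cite{RR}. The closest earlier use of them that we know is by M\'esz\'aros, Morales, and Striker~\cite{MMS}, who start from the inequality description and use corner sums to identify certain faces of $ASM_n$ with order polytopes. Rounding all coordinates of a point at a common threshold is a standard device for systems of difference constraints. It underlies the triangulations of order polytopes~\cite{STANLEY} and alcoved polytopes~\cite{LP}, and it is familiar in discrete convex analysis~\cite{MUROTA} and in randomized rounding~\cite{BTV}. Our contribution is to prove the theorem by applying this device to the corner sums; we have not found this proof in the literature.

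\begin{theorem}[Striker; Behrend--Knight]
\label{thm:main}
A real $n\times n$ matrix $X=(x_{ij})$ lies in $ASM_n$ if and only if, for all $1\le i,j\le n$,
\begin{align}
\label{eq:rows}
0\le \sum_{k=1}^{j} x_{ik}&\le 1, & \sum_{k=1}^{n} x_{ik}&=1,\\
\label{eq:cols}
0\le \sum_{k=1}^{i} x_{kj}&\le 1, & \sum_{k=1}^{n} x_{kj}&=1.
\end{align}
\end{theorem}

\begin{proof}
Definition~\ref{def:asm} says that the nonzero entries of each row and column read $1,-1,\ldots,-1,1$. Equivalently, the partial sums of each row and column lie in $\{0,1\}$ and end at $1$. So ASMs satisfy (\ref{eq:rows}) and (\ref{eq:cols}), and hence so do their convex combinations.

Conversely, suppose that $X$ satisfies (\ref{eq:rows}) and (\ref{eq:cols}). For $0\le i,j\le n$ let $s_{ij}=\sum_{k\le i,\,l\le j}x_{kl}$ be its \emph{corner sums}, so that $s_{i0}=s_{0j}=0$ and
\begin{equation}
\label{eq:x}
x_{ij}=s_{ij}-s_{i-1,j}-s_{i,j-1}+s_{i-1,j-1}.
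\end{equation}
For $0\le t<1$ define the $n\times n$ matrix $A(t)$ by
\begin{equation}
\label{eq:a}
a_{ij}(t)=\fl{s_{ij}+t}-\fl{s_{i-1,j}+t}-\fl{s_{i,j-1}+t}+\fl{s_{i-1,j-1}+t}.
\end{equation}
Its row partial sums telescope:
\[
\sum_{k=1}^{j}a_{ik}(t)=\fl{s_{ij}+t}-\fl{s_{i-1,j}+t}.
\]
The two numbers being rounded differ by $\sum_{k=1}^{j}x_{ik}$, which lies in $[0,1]$ and equals $1$ when $j=n$. Their floors therefore differ by $0$ or $1$, and by $1$ when $j=n$. The same holds for columns, so $A(t)$ is an ASM.

For any real $s$, the function $t\mapsto\fl{s+t}$ equals $\fl{s}+1$ on a subinterval of $[0,1)$ of length $s-\fl{s}$, and equals $\fl{s}$ on the rest. Thus $\int_0^1\fl{s+t}\,dt=s$. Integrating (\ref{eq:a}) and comparing with (\ref{eq:x}) gives
\begin{equation}
\label{eq:average}
X=\int_0^1A(t)\,dt.
\end{equation}
Since $A(t)$ is a step function, this is a finite convex combination of ASMs.
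\end{proof}

See Figure~\ref{fig:example} for an example. The proof works because each inequality in (\ref{eq:rows}) and (\ref{eq:cols}) compares just two corner sums. The inequality $x_{ij}\ge0$ of the Birkhoff polytope involves four, and rounding need not preserve it.

\begin{figure}[htbp]
\[
X=\left(\begin{array}{rrr}.2&.7&.1\\ .7&-.4&.7\\ .1&.7&.2\end{array}\right)
\qquad\qquad
(s_{ij})_{i,j=1}^{3}=\left(\begin{array}{rrr}.2&.9&1\\ .9&1.2&2\\ 1&2&3\end{array}\right)
\]
\[
X=.1\left(\begin{array}{rrr}0&0&1\\0&1&0\\1&0&0\end{array}\right)
+.7\left(\begin{array}{rrr}0&1&0\\1&-1&1\\0&1&0\end{array}\right)
+.2\left(\begin{array}{rrr}1&0&0\\0&1&0\\0&0&1\end{array}\right)
\]
\caption{A matrix, its corner sums, and its decomposition (\ref{eq:average}). The three ASMs are the values of $A(t)$ on $[0,.1)$, $[.1,.8)$, and $[.8,1)$.}
\label{fig:example}
\end{figure}

\section{Decompositions and vertices of the ASM polytope}
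\label{sec:properties}

We now look more closely at the terms of (\ref{eq:average}). The second statement below is the \emph{integer Carath\'eodory property}. It was proved in~\cite{BFMT}, in a sharper form which also controls the signs of the entries, by means of a theorem of Gijswijt and Regts. Here the summands are given by a formula.

\begin{corollary}
\label{cor:decomposition}
Let $X\in ASM_n$. The distinct values of $A(t)$ are affinely independent, and there are at most $(n-1)^2+1$ of them. If $r$ is a positive integer and $rX$ has integer entries, then
\[
rX=\sum_{k=0}^{r-1}A(k/r).
\]
\end{corollary}

\begin{proof}
The corner sums of $A(t)$ are the numbers $\fl{s_{ij}+t}$. On $[0,1)$ such a number is constant if $s_{ij}$ is an integer, and otherwise it jumps exactly once, at $t=\lceil s_{ij}\rceil-s_{ij}$. Since $s_{in}=i$ and $s_{nj}=j$, there are at most $(n-1)^2$ jumps. The changes in the array of corner sums at different jumps are nonzero and have disjoint supports. They are therefore linearly independent, which proves the first statement.

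If $rX$ has integer entries, then all jumps occur at multiples of $1/r$. So $A(t)$ is constant on each interval $[k/r,(k+1)/r)$, and the formula follows from (\ref{eq:average}).
\end{proof}

The vertices are identified as in~\cite{BK,STRIKER}, from the fact that the partial sums of an ASM take extreme values.

\begin{theorem}[Striker; Behrend--Knight]
A matrix is a vertex of $ASM_n$ if and only if it is an $n\times n$ ASM.
\end{theorem}

\begin{proof}
Every vertex is an ASM by the definition of $ASM_n$. Suppose that an ASM $A$ is the midpoint of $Y,Z\in ASM_n$. The partial sums of $Y$ and $Z$ lie in $[0,1]$, while those of $A$ are endpoints of this interval. So all three matrices have the same partial sums, and $Y=Z=A$.
\end{proof}

\section{The faces of the ASM polytope}
\label{sec:faces}

Striker~\cite{STRIKER} encodes the faces of $ASM_n$ by directed graphs, which we now recall. Place the entries of a matrix at the \emph{internal vertices} $(i,j)$, $1\le i,j\le n$, of a square grid, and add a \emph{boundary vertex} at both ends of each row and column. Draw an arc from every internal vertex to each of its four neighbors.

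For $X\in ASM_n$ and an arc $e$, let $w_e(X)$ be the sum of the entries met in traveling in the direction of $e$ from the border of the matrix up to and including the tail of $e$. For instance, the arc from $(i,j)$ to $(i,j+1)$ has weight $\sum_{k\le j}x_{ik}$. Opposite arcs have weights summing to 1, and arcs into boundary vertices have weight 1. Thus Theorem~\ref{thm:main} says that $ASM_n$ is defined by the row and column sum equations together with the inequalities $w_e\ge0$. Let $g(X)$ be the set of arcs with $w_e(X)>0$.

\begin{definition}
A \emph{simple flow grid} is a set of arcs $g(A)$, where $A$ is an ASM. An \emph{elementary flow grid} is a possibly empty union of simple flow grids. For a face $F$ of $ASM_n$, we write $g(F)$ for the union of the sets $g(A)$ over the ASMs $A\in F$.
\end{definition}

\begin{theorem}[Striker]
The map $F\mapsto g(F)$ is an isomorphism from the face lattice of $ASM_n$ onto the set of elementary flow grids, ordered by inclusion.
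\end{theorem}

\begin{proof}
For a set of arcs $G$, let $f(G)$ consist of the $X\in ASM_n$ with $w_e(X)=0$ for all $e\notin G$. By Theorem~\ref{thm:main}, the sets $f(G)$ are exactly the faces. An ASM $A$ lies in $f(G)$ if and only if $g(A)\subseteq G$, so $g(f(G))$ is the union of the simple flow grids contained in $G$. It follows that $g(f(G))=G$ when $G$ is elementary. It also follows that for any $G$ the faces $f(g(f(G)))$ and $f(G)$ contain the same ASMs, and so are equal. Both $f$ and $g$ preserve inclusion.
\end{proof}

Striker finds the dimension of a face by induction along the face lattice. Corner sums allow us to read it off directly. The grid divides the plane into \emph{cells} $[i,j]$ for $0\le i,j\le n$, where $[i,j]$ lies between rows $i$ and $i+1$ and between columns $j$ and $j+1$. Write $s_{ij}$ in the cell $[i,j]$. The difference between two adjacent cells is then the partial sum along the edge which separates them (the empty sum, for edges at the left and top borders).

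Fix a nonempty face $F$. An edge of the grid is \emph{doubly directed} if $g(F)$ contains arcs along it in both directions. Link two adjacent cells whenever the edge between them is not doubly directed. The outer cells, those with $i$ or $j$ in $\{0,n\}$, all lie in one connected component. The other components are the \emph{doubly directed regions} of $g(F)$.

\begin{theorem}[Striker]
A nonempty face $F$ of $ASM_n$ has dimension $d$ if and only if $g(F)$ has exactly $d$ doubly directed regions.
\end{theorem}

\begin{proof}
Let $X$ be the average of the vertices of $F$. Then $X$ is in the relative interior of $F$ and $g(X)=g(F)$. So an edge is doubly directed exactly when the partial sum of $X$ along it lies strictly between 0 and 1.

The affine hull of $F$ is cut out by the constraints which hold with equality at $X$. Hence $X+Y$ lies in it if and only if the partial sums of $Y$ vanish along all edges which are not doubly directed. This says that the corner sums of $Y$ are constant on each component. Now taking corner sums is a linear bijection from $n\times n$ matrices to arrays which vanish for $i=0$ and for $j=0$. So the constant must be zero on the outer component, and may be chosen freely on each doubly directed region.
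\end{proof}

\begin{thebibliography}{99}

\bibitem{BK}
R.~E. Behrend and V.~A. Knight, \emph{Higher spin alternating sign matrices}, Electron. J. Combin. \textbf{14} (2007), \#R83.

\bibitem{BTV}
D.~Bertsimas, C.~Teo, and R.~Vohra, \emph{On dependent randomized rounding algorithms}, Oper. Res. Lett. \textbf{24} (1999), 105--114.

\bibitem{BIRKHOFF}
G.~Birkhoff, \emph{Tres observaciones sobre el \'algebra lineal}, Univ. Nac. Tucum\'an Rev. Ser. A \textbf{5} (1946), 147--151.

\bibitem{BFMT}
N.~A. Borsik, A.~Frank, P.~Madarasi, and T.~Tak\'acs, \emph{Prefix-bounded matrices}, arXiv:2505.10739.

\bibitem{BD}
R.~A. Brualdi and G.~Dahl, \emph{Alternating sign matrices, extensions and related cones}, Adv. in Appl. Math. \textbf{86} (2017), 19--49.

\bibitem{KUPERBERG}
G.~Kuperberg, \emph{Another proof of the alternating-sign matrix conjecture}, Internat. Math. Res. Notices (1996), no.~3, 139--150.

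\bibitem{LP}
T.~Lam and A.~Postnikov, \emph{Alcoved polytopes, I}, Discrete Comput. Geom. \textbf{38} (2007), 453--478.

\bibitem{MADARASI}
P.~Madarasi, \emph{Polytopes of alternating sign matrices with dihedral symmetries}, arXiv:2602.18427.

\bibitem{MMS}
K.~M\'esz\'aros, A.~H. Morales, and J.~Striker, \emph{On flow polytopes, order polytopes, and certain faces of the alternating sign matrix polytope}, Discrete Comput. Geom. \textbf{62} (2019), 128--163.

\bibitem{MRR}
W.~H. Mills, D.~P. Robbins, and H.~Rumsey, Jr., \emph{Alternating sign matrices and descending plane partitions}, J. Combin. Theory Ser. A \textbf{34} (1983), 340--359.

\bibitem{MUROTA}
K.~Murota, \emph{Discrete Convex Analysis}, SIAM, Philadelphia, 2003.

\bibitem{RR}
D.~P. Robbins and H.~Rumsey, Jr., \emph{Determinants and alternating sign matrices}, Adv. Math. \textbf{62} (1986), 169--184.

\bibitem{STANLEY}
R.~P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986), 9--23.

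\bibitem{STRIKER}
J.~Striker, \emph{The alternating sign matrix polytope}, Electron. J. Combin. \textbf{16} (2009), \#R41; arXiv:0705.0998.

\bibitem{VONNEUMANN}
J.~von Neumann, \emph{A certain zero-sum two-person game equivalent to the optimal assignment problem}, Contributions to the Theory of Games, vol.~2, Princeton University Press, 1953, pp.~5--12.

\bibitem{ZEILBERGER}
D.~Zeilberger, \emph{Proof of the alternating sign matrix conjecture}, Electron. J. Combin. \textbf{3} (1996), no.~2, \#R13.

\bibitem{ZIEGLER}
G.~M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics 152, Springer, New York, 1995.

\end{thebibliography}

\end{document}
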